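\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\BB}{\mathit{BB}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Aspherical manifolds and finiteness properties above the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Scott's theorem, the fundamental group of an aspherical $3$-manifold is of type $FP$
as soon as it is finitely generated. We show that the natural extension to dimension $n$,
with type $FP_{\lfloor n/2\rfloor}$ as the hypothesis, is false for $n=59$ and for all
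$n\ge 63$. In fact, for every $r\ge 2$ the fundamental group of some closed aspherical
manifold of dimension $5r+9$ has a subgroup which is of type $F_{3r-1}$ but not of type $FP_{3r}$.

\smallskip
\noindent
Key words: finiteness properties, aspherical manifolds, compact core,
Bestvina--Brady groups, action dimension.\\
Mathematics Subject Classification 2020: 20J05, 20F65, 57Q35.
\end{abstract}


\section{Notation}

Let $R$ be a non-zero commutative ring. A group $G$ is of \emph{type $FP_k(R)$} if the
trivial $RG$-module $R$ has a projective resolution which is finitely generated in degrees
$\le k$. It is of \emph{type $FP(R)$} if there is a projective resolution of finite length
which is finitely generated in all degrees. We omit $R$ when $R=\bbZ$. Type $FP$ implies type
$FP_k(R)$ for all $k$ and $R$. A group is of \emph{type $F_k$} if it has a classifying space
with finite $k$-skeleton. For $k\ge 2$ this is the same as being finitely presented and of type
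$FP_k$. A subgroup of finite index in $G$ is of type $F_k$ or $FP_k(R)$ exactly when $G$ is,
and it inherits type $FP(R)$ from $G$ (see \cite[Chapter VIII]{Brown}).

All simplicial complexes are finite. A complex $L$ is \emph{flag} if every set of pairwise
adjacent vertices spans a simplex. A subcomplex is \emph{full} if it contains each simplex
whose vertices it contains. The \emph{octahedralization} $OL$ has two vertices $v^+$ and $v^-$
for each vertex $v$ of $L$, and its simplices arise from those of $L$ by choosing a sign for
each vertex. We have $\dim OL=\dim L$ and $O(L*L')=OL*OL'$, where $*$ is the join.

For a flag complex $L$, the \emph{right-angled Artin group} $A_L$ is generated by the vertices
of $L$, subject to the relations that adjacent vertices commute. Imposing also that each
generator has square $1$ gives the \emph{right-angled Coxeter group} $W_L$. The
\emph{Bestvina--Brady group} $\BB_L$ is the kernel of the homomorphism $A_L\to\bbZ$ sending each
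generator to $1$.


\section{Review of the higher-dimensional Scott problem}

Scott's compact core theorem \cite{Scott} implies that an aspherical $3$-manifold with finitely
generated fundamental group is homotopy equivalent to a finite complex. The search for
analogues in higher dimensions is surveyed in \cite[Section 5]{Kapovich}. Kapovich and Kleiner
\cite{KK} construct a substitute for the core in any dimension, but for groups which are
already assumed to be of type $FP$. This leaves the question of how much finiteness is needed to
force type $FP$.

\begin{problem}[Higher-dimensional Scott problem] \label{pro:Scott}
Let $G$ be the fundamental group of an aspherical $n$-manifold, not necessarily compact.
If $G$ is of type $FP_{\lfloor n/2\rfloor}$, must it be of type $FP$?
\end{problem}

We do not attribute this formulation to a particular source. It is the one suggested by
the following facts. The answer is yes for $n\le 3$. Hillman and Kochloukova \cite{HK} proved
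that it is yes, in every dimension, for regular coverings of closed aspherical manifolds whose
deck group is a Poincar\'e duality group. The index $\lfloor n/2\rfloor$ cannot be lowered, since
by Stallings \cite{Stallings} and Bieri \cite{Bieri} a product of $m$ hyperbolic surface groups
has a subgroup of type $F_{m-1}$ which is not of type $FP_m$. The real hyperbolic $4$-manifolds of
Kapovich and Potyagailo \cite{KP} and the complex hyperbolic manifolds of Llosa Isenrich and Py
\cite{LP} also lose finiteness exactly in the middle dimension. We know of no earlier
example in which it is first lost above the middle dimension.

The work closest to ours is that of Avramidi, Davis, Okun and Schreve \cite{ADOS} and of
Avramidi, Okun and Schreve \cite{AOS}. The first paper makes $A_L$ act on a contractible manifold
by embedding $OL$ in a sphere, and shows that the top van Kampen obstruction to doing so is
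governed by the mod $2$ homology of $L$. The second applies this to a $3$-dimensional Moore space
at an odd prime $p$ and obtains mod $p$ homology growth outside the middle dimension. We
use both ideas. Their examples do not answer Problem~\ref{pro:Scott}, because the finiteness
properties of $\BB_L$ depend on the \emph{lowest} non-zero homology group of $L$. A join of $r$
such Moore spaces only gives a group of type $F_{3r-1}$ in dimension $7r$.


\section{Results}

\begin{theorem} \label{the:main}
Let $r\ge 2$ and $s\ge 0$ be integers, let $p>r$ be a prime, and put $k=3r+s-1$. For every
$n\ge 5r+2s+9$ there are a closed aspherical PL manifold $N$ of dimension $n$, carrying a locally
$\mathrm{CAT}(0)$ metric, and a subgroup $G\subset\pi_1(N)$ such that
\begin{enumerate}
\item $G$ is of type $F_k$;
\item $G$ is not of type $FP_{k+1}(\bbF_p)$, and hence not of type $FP$;
\item $G$ is of type $FP(\bbZ[1/p])$.
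\end{enumerate}
\end{theorem}

\begin{theorem} \label{the:Scott}
Problem~\ref{pro:Scott} has a negative answer for $n=59$, for $n=61$ and for all $n\ge 63$,
even if $G$ is of type $F_{\lfloor n/2\rfloor}$ and the manifold covers a closed one.

For every $n\ge 19$ there is an aspherical $n$-manifold whose fundamental group is of type
$F_k$ for some $k>3n/5-9$, but is not of type $FP$. In particular the answer stays negative if
any constant is added to the index $\lfloor n/2\rfloor$.
\end{theorem}

These examples say nothing about the remaining dimensions $n\ge 4$, about hyperbolic manifolds, or
about the versions of Problem~\ref{pro:Scott} with coefficients in $\bbQ$ or $\bbF_2$.


\section{Proofs}

We start from a join of $r$ two-dimensional Moore spaces. Its mod $p$ homology is spread over the
degrees $2r-1,\dots,3r-1$, but the sign representation of the symmetric group occurs only in the
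top two of these. Cutting down a smash power by an idempotent of the symmetric group is a
familiar device in homotopy theory (see \cite[Appendix C]{Ravenel}). Our task is to do this with
flag complexes, while raising the embedding dimension of the octahedralization only by a
constant independent of $r$. We achieve it with bundles over graphs.

Fix $r\ge 2$ and a prime $p>r$. Then $p$ is odd. Let $M$ be the barycentric subdivision of a
triangulation of the Moore space $S^1\cup_p e^2$. Let $X=M*\dots*M$ be the join of $r$ copies of
$M$. This is a connected flag complex of dimension $3r-1$, and the symmetric group $\Sigma$ on $r$
letters acts on it by permuting the factors. Choose $u\in\bbZ$ with $u\cdot r!\equiv 1 \bmod p$,
and define integers $n_g$ by
$$\lambda=\sum_{g\in\Sigma}n_g\, g=1-u\sum_{g\in\Sigma}\sgn(g)\,g\ \in\ \bbZ\Sigma .$$
We have $\sum_g n_g=1$ and $n_g=n_{g^{-1}}$.

Let $F$ be the free group on $x,y,z$. Choose $\rho\colon F\to\Sigma$ such that $\rho(x)$ and
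$\rho(y)$ generate $\Sigma$ and $\rho(z)=1$. For each $g\in\Sigma$ choose a word $w_g$ in $x,y$
with $\rho(w_g)=g$. Define $\varphi\colon F\to F$ by
$$\varphi(x)=x,\qquad \varphi(y)=y,\qquad \varphi(z)=\prod_{g\in\Sigma}w_g\,z^{n_g}\,w_g^{-1},$$
the product being taken in any order. Then $\rho\circ\varphi=\rho$.

Let $\Theta$ be the wedge of three circles $x,y,z$, each divided into four edges. Let $K$ be a
second wedge of three circles, subdivided so that spelling the three words above gives a
simplicial map $\varphi\colon K\to\Theta$ which takes edges onto edges. Both $\Theta$ and $K$ are
simplicial graphs without cycles of length three, and $\Theta$ is planar.

Let $\widehat\Theta\to\Theta$ be the regular $\Sigma$-covering given by $\rho$. For a
$\Sigma$-space $Z$ put $Z_\Theta=(\widehat\Theta\times Z)/\Sigma$, and let
$q\colon Z_\Theta\to\Theta$ be the projection. It is a fibre bundle with fibre $Z$. We write $X_K$
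for the pullback of $X_\Theta$ along $\varphi$, and $\Phi\colon X_K\to X_\Theta$ for the canonical map.

Suppose that $Z$ is a simplicial complex on which $\Sigma$ acts simplicially. Then the fibre $Z_t$
over a vertex $t$ of $\Theta$ is a simplicial complex. Orient the edges of $\Theta$. An edge
from $t$ to $t'$ determines a simplicial isomorphism $h\colon Z_t\to Z_{t'}$, and its preimage is a
prism $Z_t\times[0,1]$. A total order on the vertices of $Z_t$ yields the usual triangulation of
this prism. Its simplices are the sets
\begin{equation} \label{eq:prism}
\alpha\cup h(\beta),\quad\text{where $\alpha\cup\beta$ is a simplex of $Z_t$ and $v\le w$ for all
$v\in\alpha$, $w\in\beta$.}
\end{equation}
Here $\alpha$ or $\beta$ may be empty. The two ends of the prism keep their triangulations. So
any choice of one order for each edge of $\Theta$ triangulates $Z_\Theta$ and makes $q$
simplicial. Fix such a choice for $Z=X$, and call the resulting complex $E$.

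For a vertex $w$ of $K$ let $T_w\subset\Theta$ be the closed star of $\varphi(w)$. For an edge
$\sigma=\{w,w'\}$ of $K$ put $T_\sigma=T_w\cap T_{w'}$. Since $\Theta$ has no cycles of length
three, $T_w$ is a tree which is full in $\Theta$, and $T_\sigma$ is the edge $\varphi(\sigma)$.
Hence $E_\sigma=q^{-1}(T_\sigma)$ is a full subcomplex of $E$ for each vertex or edge $\sigma$ of
$K$. With a new vertex $c$ we define
$$L_0=E\cup\bigcup_{\sigma\in K}\sigma*E_\sigma\ \subset\ K*E,\qquad L=L_0\cup(c*K).$$

\begin{lemma} \label{lem:flag}
$L$ is a flag complex of dimension $\le 3r+2$.
\end{lemma}
{\bf Proof:} We have $\dim E=3r$ and $\dim K=1$, which gives the bound on the dimension.

A set of pairwise adjacent vertices of $E$ lies over a single closed edge of $\Theta$, because
$\Theta$ has no cycles of length three. Write it as $\alpha\cup h(\beta)$. By \eqref{eq:prism},
any two distinct vertices of $\alpha\cup\beta$ are adjacent in $X_t$, and $v\le w$ holds for
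$v\in\alpha$ and $w\in\beta$. As $X_t$ is flag, $\alpha\cup h(\beta)$ is a simplex. Thus $E$ is flag.

Now take a set of pairwise adjacent vertices of $L$. If it contains $c$, the other vertices lie in
the flag complex $K$, so the set is a simplex of $c*K$. Otherwise it is the union of a simplex
$\sigma$ of $K$ and a simplex $\alpha$ of $E$, and we may assume that both are non-empty. Each vertex
of $\alpha$ lies in $E_w$ for all $w\in\sigma$, hence in $E_\sigma$. Since $E_\sigma$ is full,
$\sigma\cup\alpha$ is a simplex of $\sigma*E_\sigma$. \qed

\begin{lemma} \label{lem:cone}
$L$ is homotopy equivalent to the mapping cone of $\Phi\colon X_K\to X_\Theta$.
\end{lemma}
{\bf Proof:} Put
$$B=\bigcup_{\sigma\in K}\sigma\times T_\sigma\subset K\times\Theta,\qquad
Y=\bigcup_{\sigma\in K}\sigma\times E_\sigma\subset K\times E.$$
The join coordinate identifies $L_0$ with the double mapping cylinder of the projections
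$K\leftarrow Y\to E$. Collapsing the contractible subcomplex $c*K$ shows that $L\simeq L_0/K$, and
$L_0/K$ is the mapping cone of $Y\to E$.

The space $B$ is a graph of spaces over $K$ whose vertex and edge spaces $T_\sigma$ are
contractible. So the projection $B\to K$ is a homotopy equivalence. Since
$\varphi(\sigma)\subset T_\sigma$ for all $\sigma$, it has the section $a\mapsto(a,\varphi(a))$,
which is therefore a homotopy equivalence too. Now $Y\to B$ is the pullback of the bundle
$E\to\Theta$ along the projection $B\to\Theta$, and its restriction to this section is $X_K$.
Hence the inclusion $X_K\to Y$ is a homotopy equivalence. Its composite with $Y\to E$ is $\Phi$. \qed

\begin{lemma} \label{lem:homology}
$L$ is $(3r-2)$-connected and $\bbZ[1/p]$-acyclic, and $H_{3r-1}(L;\bbF_p)\ne 0$.
\end{lemma}
{\bf Proof:} By Lemma~\ref{lem:cone}, $\pi_1(L)$ is the quotient of $\pi_1(X_\Theta)$ by the normal
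closure of the image of $\pi_1(X_K)$. This image contains that of the fundamental group of the
connected fibre $X$. Hence $\pi_1(L)=\langle x,y,z\mid x,\,y,\,\varphi(z)\rangle$. This group is
trivial, as $\sum_g n_g=1$.

Identify $X$ with the fibre over the wedge point in both $X_K$ and $X_\Theta$. Then $\Phi$ is the
identity on $X$. So for any coefficient ring there is a long exact sequence
$$\cdots\to H_j(X_K,X)\xrightarrow{\Phi_*}H_j(X_\Theta,X)\to\widetilde H_j(L)\to H_{j-1}(X_K,X)\to\cdots.$$
To compute $\Phi_*$ we ignore the subdivisions of $\Theta$ and $K$. Since $\rho\circ\varphi=\rho$,
both $\widehat\Theta$ and its pullback to $K$ are the Cayley graph of $\Sigma$ with respect to
$\rho(x),\rho(y),\rho(z)$. The module $C$ of cellular $1$-chains of this graph is free over
$\bbZ\Sigma$ on the three edges $\hat x,\hat y,\hat z$ starting at $1$. The map $\varphi$ lifts to an
equivariant map which fixes the vertices. The lift of $w_gz^{n_g}w_g^{-1}$ runs from $1$ to $g$,
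then $n_g$ times round the loop $g\hat z$, and then back along the same path. So the induced
endomorphism of $C$ fixes $\hat x$ and $\hat y$ and sends $\hat z$ to $\lambda\hat z$.

The cellular chain complex of each of the pairs $(X_K,X)$ and $(X_\Theta,X)$ is
$(C\otimes C_{*-1}(X))_\Sigma\cong C_{*-1}(X)^3$. Using $n_g=n_{g^{-1}}$, we see that $\Phi$
induces $\id\oplus\id\oplus\lambda$ on it. We obtain exact sequences
\begin{equation} \label{eq:les}
H_{j-1}(X)\xrightarrow{\lambda}H_{j-1}(X)\to\widetilde H_j(L)\to
H_{j-2}(X)\xrightarrow{\lambda}H_{j-2}(X).
\end{equation}
As $\lambda$ is the identity on $H_0(X)$, we may use the reduced homology of $X$ in \eqref{eq:les}.
Since $M$ is $\bbZ[1/p]$-acyclic, so is $X$, and hence so is $L$.

Now take coefficients in $\bbF_p$. Grade augmented simplicial chain complexes by the number of
vertices of a simplex. Then the complex of a join is the tensor product of the complexes of the
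factors. Thus $\widetilde H_{j-1}(X;\bbF_p)$ is the part of degree $j$ of $Q^{\otimes r}$, where $Q$
has a basis $\xi,\eta$ in degrees $2$ and $3$, corresponding to $H_1(M;\bbF_p)$ and $H_2(M;\bbF_p)$.
The group $\Sigma$ permutes the tensor factors with the Koszul signs. The element $\lambda$ acts as
$1-e$, where
$$e=\frac{1}{r!}\sum_{g\in\Sigma}\sgn(g)\,g\in\bbF_p\Sigma .$$
Since $e$ is idempotent, the kernel and the cokernel of $\lambda$ are both isomorphic to the image
of $e$.

A monomial in $Q^{\otimes r}$ of degree $\le 3r-2$ has at least two factors $\xi$. As $\xi$ has even
degree, the transposition of these two factors fixes the monomial, and so $e$ annihilates it. By
\eqref{eq:les} we get $\widetilde H_j(L;\bbF_p)=0$ for $j\le 3r-2$.

Next consider the monomial $\mu=\xi\otimes\eta\otimes\dots\otimes\eta$ of degree $3r-1$. A
permutation $g$ fixing the first letter sends it to $\sgn(g)\mu$. Every other permutation sends it
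to a different monomial, up to sign. So the coefficient of $\mu$ in $e\mu$ is $1/r\ne0$, and
\eqref{eq:les} gives $H_{3r-1}(L;\bbF_p)\ne 0$.

Finally, the groups $\widetilde H_j(L;\bbZ)$ are finite $p$-groups because $L$ is
$\bbZ[1/p]$-acyclic. By the universal coefficient theorem they vanish for $j\le 3r-2$. The
Hurewicz theorem completes the proof. \qed

\bigskip
We turn to the embedding of $OL$. A \emph{difference map} on a compact metrizable space $Z$ is a
continuous map $f\colon Z\times Z\to V$ to a finite-dimensional real vector space such that
$f(b,a)=-f(a,b)$, and $f(a,b)=0$ only if $a=b$. (Such maps are also called isovariant.) Let
$\delta(Z)$ be the least dimension of $V$ for which one exists. Clearly $\delta$ does not increase
on passing to a closed subspace, and $\delta(Z)\le m$ if $Z$ embeds in $\bbR^m$. Moreover,
$\delta(Z)\le m$ holds if and only if there is a $\bbZ/2$-equivariant map from the complement of the
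diagonal in $Z\times Z$ to $S^{m-1}$. In one direction one normalizes, and in the other one
multiplies by the distance from $a$ to $b$. So the Haefliger--Weber theorem \cite{Weber} reads as
follows: \emph{a simplicial complex $Z$ with $\delta(Z)\le m$ and $2m\ge 3\dim Z+3$ embeds piecewise
linearly in $\bbR^m$.}

We work with difference maps because we do not know that $OM$ embeds in $\bbR^4$. The first part
of the next lemma is standard.

\begin{lemma} \label{lem:difference}
Let $Z,Z_1,\dots,Z_l$ be non-empty compact metrizable spaces.
\begin{enumerate}
\item We have $\delta(Z_1*\dots*Z_l)\le\delta(Z_1)+\dots+\delta(Z_l)+l-1$. The join of $r$ copies of
$Z$ has a $\Sigma$-equivariant difference map to a representation of $\Sigma$ of dimension
$r\,\delta(Z)+r-1$, provided that $\delta(Z)<\infty$;
\item If $\Sigma$ acts on $Z$ and there is an equivariant difference map $f\colon Z\times Z\to V$ to
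a representation $V$, then $\delta(Z_\Theta)\le\dim V+3$.
\end{enumerate}
\end{lemma}
{\bf Proof:} (1) Let $f_i\colon Z_i\times Z_i\to V_i$ be difference maps, and let $U\subset\bbR^l$ be
the subspace of vectors with coordinate sum zero. Define a map to $V_1\oplus\dots\oplus V_l\oplus U$ by
$$f\Bigl(\sum_i t_ia_i,\ \sum_i t_i'b_i\Bigr)=
\bigl(t_1t_1'f_1(a_1,b_1),\ \dots,\ t_lt_l'f_l(a_l,b_l),\ t-t'\bigr).$$
It is well defined, continuous and antisymmetric. It vanishes only if $t=t'$ and $a_i=b_i$ whenever
$t_i>0$, that is, only on the diagonal. If all the $f_i$ are equal, it commutes with permutations of
the factors.

(2) Replace $V$ by $V'=V\oplus\det V$, letting the new component of $f$ be zero. The vector bundle
$V'_\Theta$ over the graph $\Theta$ is orientable and hence trivial. Consider the closed subspace
$$(Z\times Z)_\Theta=\{(a,b)\in Z_\Theta\times Z_\Theta\mid q(a)=q(b)\}.$$
On it, $f$ and a trivialization of $V'_\Theta$ define an antisymmetric map to $\bbR^{\dim V+1}$ which
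vanishes only on the diagonal. Extend this map by Tietze's theorem to a map $f'$ on
$Z_\Theta\times Z_\Theta$. Regard $\Theta$ as a subspace of $\bbR^2$. Then
$$(a,b)\mapsto\bigl(f'(a,b)-f'(b,a),\ q(a)-q(b)\bigr)$$
is a difference map to $\bbR^{\dim V+3}$. \qed

\begin{lemma} \label{lem:OE}
There is a finite set $D$ such that $OE$ is homeomorphic to a closed subspace of $(OX)_\Theta*D$.
\end{lemma}
{\bf Proof:} In the notation of \eqref{eq:prism}, call an edge of $OE$ \emph{twisted} if it has the
form $\{v^+,h(v)^-\}$ or $\{v^-,h(v)^+\}$. The order condition in \eqref{eq:prism} forces
$\alpha\cap\beta$ to have at most one element. Hence a simplex of $OE$ contains at most one twisted
edge. Let $P\subset OE$ be the subcomplex of simplices which contain none.

Fix an edge of $\Theta$ from $t$ to $t'$. Refine the chosen order on the vertices of $X_t$ to an
order on those of $OX_t$ by putting $v^-<v^+$, and extend $h$ by $h(v^\pm)=h(v)^\pm$. A simplex of
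$OE$ over this edge has the form $\alpha'\cup h(\beta')$, where $\alpha'$ and $\beta'$ arise by choosing
signs on sets $\alpha$ and $\beta$ as in \eqref{eq:prism}. It lies in $P$ exactly when the two choices
agree on $\alpha\cap\beta$, that is, when $\alpha'\cup\beta'$ is a simplex of $OX_t$. On the vertices of
such a simplex the refined order agrees with the original one. So the simplices of $P$ over this
edge are precisely those which \eqref{eq:prism} prescribes for $Z=OX$. Thus $P$ is a
triangulation of $(OX)_\Theta$.

Let $D$ be the set of midpoints of the twisted edges, and subdivide $OE$ stellarly at all of them.
A simplex containing a twisted edge is cut into two halves. Each half is the join of the
midpoint with a face which omits one end of the twisted edge, and such a face lies in $P$. So the
subdivided complex is a subcomplex of $P*D$. \qed

\begin{lemma} \label{lem:OL}
We have $\delta(OL)\le 5r+8$.
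\end{lemma}
{\bf Proof:} By \cite[Theorem 5.1]{ADOS}, if $J$ is a $d$-dimensional complex with
$H_d(J;\bbF_2)=0$, then the integral van Kampen obstruction of $OJ$ in degree $2d$ vanishes. This
includes the case $d=2$, and it applies to $M$ because $p$ is odd. The obstruction is the Euler
class of the sum of four copies of the canonical line bundle over the quotient by $\bbZ/2$ of the
simplicial deleted product of $OM$. That quotient has dimension $4$, so the Euler class is the
only obstruction to a nowhere vanishing section. Hence the simplicial deleted product maps
equivariantly to $S^3$. It is an equivariant deformation retract of the complement of the diagonal
in $OM\times OM$, and we conclude that $\delta(OM)\le 4$.

The $\Sigma$-complex $OX$ is the join of $r$ copies of $OM$. By Lemma~\ref{lem:difference}~(1) it has
an equivariant difference map to a representation of dimension $\le 5r-1$. By
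Lemma~\ref{lem:difference}~(2) we get $\delta((OX)_\Theta)\le 5r+2$.

The vertex $c$ is not adjacent to any vertex of $E$. So $L$ is a subcomplex of $(E\sqcup\{c\})*K$,
and $OL$ is a subcomplex of $(OE\sqcup\{c^+,c^-\})*OK$. By Lemma~\ref{lem:OE} it embeds in
$$(OX)_\Theta*\bigl(D\sqcup\{c^+,c^-\}\bigr)*OK.$$
The second factor is a finite set and embeds in $\bbR$. The third is a graph and embeds in
$\bbR^3$. Lemma~\ref{lem:difference}~(1) now yields $\delta(OL)\le(5r+2)+1+3+2=5r+8$. \qed

\bigskip
{\bf Proof of Theorem~\ref{the:main}:}
Let $J$ be the join of $L$ with $s$ copies of $S^0$, that is, the $s$-fold suspension of $L$. By
Lemma~\ref{lem:flag} it is a flag complex of dimension $\le 3r+s+2$. By Lemma~\ref{lem:homology} it is
$(k-1)$-connected and $\bbZ[1/p]$-acyclic, and $H_k(J;\bbF_p)\ne 0$.

The Main Theorem of Bestvina and Brady \cite{BB} states that $\BB_J$ is finitely presented if and only
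if $J$ is simply connected, that it is of type $FP_i(R)$ if and only if $\widetilde H_j(J;R)=0$ for
all $j<i$, and that it is of type $FP(R)$ if and only if $J$ is $R$-acyclic. So $\BB_J$ has the three
properties required of $G$, and so does each of its subgroups of finite index.

Put $m=5r+2s+8$. The complex $OJ$ is the join of $OL$ with $s$ sets of four points. Lemmas
\ref{lem:difference} and \ref{lem:OL} give $\delta(OJ)\le m$. Since
$$2m=10r+4s+16\ \ge\ 9r+3s+9\ \ge\ 3\dim OJ+3,$$
the Haefliger--Weber theorem provides a PL embedding of $OJ$ in $\bbR^m$, and hence in $S^{n-1}$.
Its codimension is at least three. In this situation $OJ$ is a full subcomplex of a flag PL
triangulation $S$ of $S^{n-1}$. This is shown in \cite[proof of Proposition 2.2]{ADOS}, by means of
Akin's theorem on extending triangulations \cite{Akin}.

As $OJ$ is full in $S$, the group $W_{OJ}$ is a subgroup of $W_S$. The assignment $v\mapsto v^+v^-$
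embeds $A_J$ in $W_{OJ}$ (see \cite{HW} and \cite[Section 1]{ADOS}). The commutator subgroup $\Gamma$
of $W_S$ has finite index, and it is the fundamental group of a finite cube complex $N$ all of whose
vertex links are isomorphic to $S$ (see \cite[Section 1.2]{Davis}). Since $S$ is a PL sphere, $N$ is
a closed PL $n$-manifold. Since $S$ is flag, $N$ is locally $\mathrm{CAT}(0)$ and hence aspherical.
The subgroup $G=\BB_J\cap\Gamma$ of $\pi_1(N)$ has finite index in $\BB_J$, and the theorem follows. \qed

\bigskip
{\bf Proof of Theorem~\ref{the:Scott}:}
In each case we use the covering of $N$ with fundamental group $G$ from Theorem~\ref{the:main}.
It is an aspherical $n$-manifold.

If $n=59+2s$ with $s\ge 0$, take $r=10$, so that $k=29+s=\lfloor n/2\rfloor$. If $n=64+2s$ with
$s\ge 0$, take $r=11$, so that $k=32+s=n/2$. This proves the first assertion.

For $n\ge 19$ take $s=0$ and $r=\lfloor(n-9)/5\rfloor\ge 2$. Then $r\ge(n-13)/5$, and therefore
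$k=3r-1\ge(3n-44)/5>3n/5-9$. \qed


\end{document}
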